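\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A Short Proof of the Szeg\H{o} Conjecture]
{A Short Proof of the Szeg\H{o} Conjecture on Jacobi Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Castillo recently proved that, for $\alpha,\beta>-1/2$, the $k$th
relative maximum of the modulus of the normalised Jacobi polynomial,
counted from $x=1$, decreases strictly with the degree, thereby
settling a conjecture of Szeg\H{o}. A short elementary proof of this
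theorem is given. Two polynomials of consecutive degrees cross exactly
once between their $k$th extrema. Two explicit functions of Sonin type
agree at the crossing, and each is monotone on its own side of it. The
argument covers the larger region $\alpha>-1$, $\beta\geq-1/2$,
$\alpha+\beta\geq-1$, apart from the Chebyshev point. With the signs
reversed, it also yields the theorem of Wong and Zhang on
$P_n^{(0,-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Todd conjectured that the $k$th relative maximum of the modulus of a
Legendre polynomial becomes smaller when the degree is raised. In 1950
this was confirmed for large degrees by Cooper \cite{Cooper1950} and
for all degrees by Szeg\H{o} \cite{Szego1950}, and Sz\'asz
\cite{Szasz1950} obtained the ultraspherical analogue. The proofs of
Szeg\H{o} and Sz\'asz are very short. The purpose of this note is to
give a proof of the same kind for Jacobi polynomials.

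For $\alpha,\beta>-1$ and $n\geq1$, let $P_n^{(\alpha,\beta)}$ be the
Jacobi polynomial of degree $n$, and write
$$
p_n(x):=\frac{P_n^{(\alpha,\beta)}(x)}{P_n^{(\alpha,\beta)}(1)}.
$$
On $[-1,1]$, the relative maxima of $\lvert p_n\rvert$ occur at the
$n-1$ zeros of $p_n'$ and, one-sidedly, at the two endpoints. Denote
these points and the corresponding maxima by
$$
1=x_{0,n}>x_{1,n}>\cdots>x_{n,n}=-1,
\quad
\mu_{k,n}:=\lvert p_n(x_{k,n})\rvert.
$$
The following statement goes back to \cite[p.~190]{Szego}. It was
formulated explicitly by Askey \cite{Askey1990}, whose name it often
carries; its history is traced in \cite[Section~1]{Castillo}.

\begin{conjecture}[Szeg\H{o}]
If $\alpha>\beta>-1/2$, then $\mu_{k,n+1}<\mu_{k,n}$ whenever
$1\leq k\leq n$.
\end{conjecture}

Wong and Zhang \cite{WongZhang} established the conjecture
asymptotically. Castillo \cite[Theorem~1.1]{Castillo} proved it in
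full, and indeed for all $\alpha,\beta>-1/2$. His is the only earlier
proof known to us. It introduces Pr\"ufer variables, shows that the
phases can be inverted, and compares the amplitudes as functions of the
phase. This takes three first-contact arguments, series expansions at
both singular endpoints, and a reversion of series.

We prove Castillo's theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta>-1/2$ or, more generally, let
$$
\alpha>-1,
\quad
\beta\geq-\frac12,
\quad
\alpha+\beta\geq-1,
\quad
(\alpha,\beta)\ne\left(-\frac12,-\frac12\right).
$$
Then $\mu_{k,n+1}<\mu_{k,n}$ for all $n\geq1$ and $1\leq k\leq n$.
\end{theorem}

The wider range requires no additional work. It includes some values
$\alpha<-1/2$, as well as the half-line $\alpha>\beta=-1/2$, which is
treated separately in \cite[Proposition~3.1]{Castillo} for an
application to spherical distance graphs. At the excluded point $p_n$
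is the Chebyshev polynomial $T_n$, and every $\mu_{k,n}$ equals $1$.

The proof uses the two polynomials
\begin{equation}\label{eq:EF}
E:=p_n^2+\frac{(1-x^2)(p_n')^2}{(n+\alpha+\beta+1)^2},
\quad
F:=p_{n+1}^2+\frac{(1-x^2)(p_{n+1}')^2}{(n+1)^2}.
\end{equation}
The use of such functions to interpolate squared extrema is due to
Sonin; see \cite[Section~7.31]{Szego}. When $\alpha=\beta$, the
polynomials $E$ and $F$ coincide, and their monotonicity between
$x_{k,n}$ and $x_{k,n+1}$ is the argument of Szeg\H{o} and Sz\'asz;
see also \cite[pp.~304--305]{AAR} and \cite[Theorem~2.1]{NNS}. When
$\alpha\ne\beta$, they no longer coincide. What is added here is the
observation that they still agree where the graphs of $p_n$ and
$p_{n+1}$ cross, and that their derivatives have an evident sign on the
respective sides of that point. One may therefore follow $E$ as far as
the crossing and continue along $F$.

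\section{Proof of the main theorem}\label{sec:proof}

Fix $\alpha,\beta>-1$ and $1\leq k\leq n$; the hypotheses of the
theorem enter only in the last step. Put
$$
s:=\alpha+\beta+1,
\quad
B:=\beta+\frac12,
$$
so that $n+s>0$, and abbreviate
$$
u:=(-1)^kp_n,
\quad
v:=(-1)^kp_{n+1},
\quad
\ell:=x_{k,n},
\quad
r:=x_{k,n+1}.
$$

\subsubsection*{Classical facts}

The polynomial $p_n$ has $n$ simple zeros in $(-1,1)$
\cite[Theorem~3.3.1]{Szego}, so $p_n'$ has one zero between each
consecutive pair of them and no others. Hence $p_n(x_{j,n})$ has the
sign $(-1)^j$. Moreover, $p_n'$ and $p_{n+1}'$ are multiples of the
consecutive orthogonal polynomials $P_{n-1}^{(\alpha+1,\beta+1)}$ and
$P_n^{(\alpha+1,\beta+1)}$, whose zeros interlace
\cite[(4.21.7) and Theorem~3.3.2]{Szego}. Thus
$$
x_{k+1,n+1}\leq\ell<r<x_{k-1,n}.
$$
On $[\ell,x_{k-1,n}]$ the polynomial $u$ falls from a positive to a
negative value, and on $[x_{k+1,n+1},r]$ the polynomial $v$ rises from
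a negative to a positive value, in each case with no critical point in
between. Consequently,
\begin{equation}\label{eq:signs}
u(\ell)>0,
\quad
v(r)>0,
\quad
u'<0<v'\ \text{ on }(\ell,r).
\end{equation}

Let $(y,c)$ stand for either of the pairs
$$
(u,\,n+s),
\quad
(v,\,-n-1).
$$
Then $c(c-s)$ equals $n(n+s)$ or $(n+1)(n+1+s)$, respectively. Since
$\beta-\alpha=2B-s$, the Jacobi differential equation
\cite[(4.2.1)]{Szego} reads, in both cases,
\begin{equation}\label{eq:ode}
(1-x^2)y''-xy'+c^2y=s\bigl[cy+(1+x)y'\bigr]-2By'.
\end{equation}
The bracket is evaluated by the next lemma. This is a rearrangement of
the two differentiation formulas \cite[(4.5.7)]{Szego}, and a direct
verification is included for convenience.

\begin{lemma}\label{lem:relations}
Let
$$
q:=\frac{2}{2n+s+1}\,\frac{u-v}{1-x},
$$
which is a polynomial because $u(1)=v(1)$. Then
\begin{equation}\label{eq:relations}
u+\frac{(1+x)u'}{n+s}=(n+\alpha+1)q,
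\quad
v-\frac{(1+x)v'}{n+1}=-(n+\beta+1)q.
\end{equation}
\end{lemma}

\begin{proof}
The common factor $(-1)^k$ may be dropped. Put $t=(1-x)/2$ and, with
$(a)_j=a(a+1)\cdots(a+j-1)$,
$$
y_j:=\frac{(c)_j(s-c)_j}{(\alpha+1)_j\,j!},
\quad
q_j:=\frac{(c+1)_j(s-c)_j}{(\alpha+1)_{j+1}\,j!}
=\frac{(-n)_j(n+s+1)_j}{(\alpha+1)_{j+1}\,j!}.
$$
Note that $q_j$ is the same for both pairs. By
\cite[(4.21.2)]{Szego}, $y=\sum_jy_jt^j$. As
$$
u_{j+1}-v_{j+1}
=\frac{(j-n)(n+s)+(n+1)(n+s+1+j)}{j+1}\,q_j
=(2n+s+1)q_j,
$$
we have $q=\sum_jq_jt^j$. Since $(1+x)\,d/dx=-(1-t)\,d/dt$, the
coefficient of $t^j$ in $y+(1+x)y'/c$ is
$$
\frac{c+j}{c}\,y_j-\frac{j+1}{c}\,y_{j+1}
=(\alpha+1+j)q_j-(s-c+j)q_j
=(c-\beta)q_j.
$$
The two values of $c-\beta$ are $n+\alpha+1$ and $-(n+\beta+1)$.
\end{proof}

\subsubsection*{The crossing point}

Recall the polynomials $E$ and $F$ of \eqref{eq:EF}. They are the two
instances of $y^2+(1-x^2)(y')^2/c^2$.

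\begin{lemma}\label{lem:crossing}
There is a point $\xi\in(\ell,r)$ such that $q>0$ on $[\ell,\xi)$,
$q<0$ on $(\xi,r]$, and $E(\xi)=F(\xi)$.
\end{lemma}

\begin{proof}
The product $(1+x)u'$ vanishes at $\ell$, since $u'(\ell)=0$ if $k<n$
and $\ell=-1$ if $k=n$. Also $v'(r)=0$. Hence \eqref{eq:relations} and
\eqref{eq:signs} give $q(\ell)>0>q(r)$. On $[\ell,r]$ the sign of $q$
is that of $u-v$, which is strictly decreasing by \eqref{eq:signs}.
Thus $q$ has a single zero $\xi$ there, with the stated signs on
either side.

At $\xi$, the relations \eqref{eq:relations} become
$y'/c=-y/(1+\xi)$ for both pairs. Since $u(\xi)=v(\xi)$,
$$
E(\xi)=\frac{2u(\xi)^2}{1+\xi}=\frac{2v(\xi)^2}{1+\xi}=F(\xi),
$$
as claimed.
\end{proof}

\subsubsection*{Comparison and conclusion}

By \eqref{eq:ode},
\begin{align*}
\left(y^2+\frac{(1-x^2)(y')^2}{c^2}\right)'
&=\frac{2y'}{c^2}\bigl[(1-x^2)y''-xy'+c^2y\bigr]\\
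&=\frac{2s}{c}\,y'\left(y+\frac{(1+x)y'}{c}\right)
-\frac{4B}{c^2}(y')^2.
\end{align*}
Inserting \eqref{eq:relations}, we obtain
\begin{equation}\label{eq:derivatives}
\begin{aligned}
E'&=\frac{2s(n+\alpha+1)}{n+s}\,u'q-\frac{4B}{(n+s)^2}(u')^2,\\
F'&=\frac{2s(n+\beta+1)}{n+1}\,v'q-\frac{4B}{(n+1)^2}(v')^2.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $s$ and $B$ are non-negative and not both zero. By
\eqref{eq:signs} and Lemma~\ref{lem:crossing},
\begin{equation}\label{eq:products}
u'q<0\ \text{ on }(\ell,\xi),
\quad
v'q<0\ \text{ on }(\xi,r).
\end{equation}
Hence \eqref{eq:derivatives} gives $E'<0$ on $(\ell,\xi)$ and $F'<0$
on $(\xi,r)$. Since $(1-x^2)u'$ vanishes at $\ell$ and $v'$ vanishes
at $r$,
$$
\mu_{k,n}^2=E(\ell)>E(\xi)=F(\xi)>F(r)=\mu_{k,n+1}^2,
$$
which is the assertion.
\end{proof}

\begin{remark}
Eliminating the derivatives from \eqref{eq:EF} by means of
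\eqref{eq:relations} gives
$$
E-F=\frac{2(\alpha-\beta)}{2n+s+1}\,\frac{(p_n-p_{n+1})^2}{1-x}.
$$
This identity is not needed above. It explains why one function
suffices in the ultraspherical case, and why for $\alpha\ne\beta$ the
two functions can be joined only at a crossing.
\end{remark}

\section{The reversed inequality}

The right-hand sides of \eqref{eq:derivatives} also have a definite
sign when $s$ and $B$ are both non-positive.

\begin{proposition}\label{prop:reversed}
Let $\alpha>-1$, $-1<\beta\leq-1/2$, $\alpha+\beta\leq-1$, and
$(\alpha,\beta)\ne(-1/2,-1/2)$. Then $\mu_{k,n+1}>\mu_{k,n}$ for all
$n\geq1$ and $1\leq k\leq n$.
\end{proposition}

\begin{proof}
Now $s,B\leq0$, and they are not both zero. The inequalities
\eqref{eq:products} do not depend on the signs of $s$ and $B$. Thus
$E'>0$ on $(\ell,\xi)$ and $F'>0$ on $(\xi,r)$, whence
$E(\ell)<E(\xi)=F(\xi)<F(r)$.
\end{proof}

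The same reasoning applies to the degenerate parameters $(0,-1)$. The
resulting inequality was conjectured by Askey and proved by Wong and
Zhang \cite{WongZhangSIAM} through asymptotic approximations with
error bounds. Castillo and Hang \cite{CastilloHang} recently derived
it by the Pr\"ufer method.

\begin{corollary}[Wong and Zhang]
Let $x_{1,n}>\cdots>x_{n-1,n}$ be the critical points of
$P_n^{(0,-1)}$. Then
$$
\bigl\lvert P_{n+1}^{(0,-1)}(x_{k,n+1})\bigr\rvert
>
\bigl\lvert P_n^{(0,-1)}(x_{k,n})\bigr\rvert,
\quad
1\leq k\leq n-1.
$$
\end{corollary}

\begin{proof}
Here $p_n=P_n^{(0,-1)}=\frac12(1+x)P_{n-1}^{(0,1)}$ has $n$ simple
zeros in $[-1,1)$, and $p_n'$ is a multiple of the orthogonal
polynomial $P_{n-1}^{(1,0)}$. The derivation of \eqref{eq:signs} is
therefore unchanged for $k\leq n-1$. The identities \eqref{eq:ode},
\eqref{eq:relations} and \eqref{eq:derivatives} also remain valid, and
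the constants $n+s=n$, $n+\alpha+1=n+1$ and $n+\beta+1=n$ are
positive. Hence Lemma~\ref{lem:crossing} holds, and the proof of
Proposition~\ref{prop:reversed} applies with $s=0$ and $B=-1/2$.
\end{proof}

\section{Concluding remarks}

The argument is local: it involves only the interval between the two
extrema being compared. For this reason it needs no analysis of the
singular endpoints, and the case $k=n$ is handled together with the
others. It also supplies an explicit value separating the two maxima.
Under the hypotheses of Theorem~\ref{thm:main},
$$
\mu_{k,n+1}<\sqrt{\frac{2}{1+\xi}}\,\lvert p_n(\xi)\rvert<\mu_{k,n},
$$
where $\xi$ is the point of $(x_{k,n},x_{k,n+1})$ at which
$p_n=p_{n+1}$. The Pr\"ufer method yields additional information of a
different kind, namely an ordering of the amplitudes at every phase
\cite[Proposition~2.1]{Castillo}, which is neither used nor recovered
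here.

By \eqref{eq:derivatives}, the direction of the inequality is decided
whenever $\alpha+\beta+1$ and $\beta+1/2$ do not have opposite signs.
When they do, the two terms in each derivative compete, and no claim is
made.

\end{document}
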